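# The minimax regret of learning to control a diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** A controller steers a nondegenerate diffusion on the $d$-dimensional torus along a single trajectory. The drift is unknown, bounded, and of smoothness $\beta\ge0$. We determine the minimax regret up to constant factors, for all $d$ and $\beta$. For quadratic control costs it is $\log T$ if $d=1$, $\log^2T$ if $d=2$, and $T^{(d-2)/(d+2\beta)}$ if $d\ge3$. In dimensions one and two, therefore, polylogarithmic regret requires no smoothness at all. We also determine the minimax regret when the control gain is an unknown function, and the worst-case rate for arbitrary costs and action sets.

## 1. Problem and results

### 1.1 Setting

We identify functions on $\mathbb T^d=\mathbb R^d/\mathbb Z^d$ with periodic functions. The state follows
$$dX_t=\big(b(X_t)+g(X_t,a_t)\big)\,dt+\sigma(X_t)\,dW_t,\qquad X_0=x_0 .$$
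The matrix field $\sigma$ is known, smooth and everywhere invertible. Actions lie in a compact metric space $A$. The function $g(x,a)$ and the known running cost $\ell(x,a)$ are bounded, Borel in $x$ and continuous in $a$.

A *policy* is an $A$-valued process that is progressively measurable for the filtration $(\mathcal F_t)$ generated by $X$ and an independent random seed. The law of $X$ is defined by Girsanov's theorem. The *regret* of a policy in the model $(b,g)$ is
$$R_T=\mathbb E^{a}\int_0^T\ell(X_t,a_t)\,dt-\inf_{a'}\mathbb E^{a'}\int_0^T\ell(X_t,a'_t)\,dt .$$
The infimum runs over all policies, so the benchmark knows the model. The *minimax regret* $\mathcal R_T$ is the infimum over policies of the supremum of $R_T$ over the unknown coefficients.

Let $P_N$ be the Fourier projection onto frequencies $|k|_\infty\le N$. Fix $B>0$. For $0\le\beta<\infty$, let $\mathcal B_\beta$ be the set of Borel functions, vector or matrix valued, with
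$$\sup|f|\le B,\qquad \|f-P_Nf\|_2\le BN^{-\beta}\quad(N=1,2,\dots).$$
Thus $\mathcal B_0$ consists of all Borel functions bounded by $B$. By Jackson's theorem, $\mathcal B_\beta$ contains a ball of the Hölder space $C^\beta$. Let $\mathcal B_\infty$ be the set of constants of norm at most $B$.

The *quadratic problem* is the case
$$A=\{a\in\mathbb R^m:|a|\le U\},\qquad g(x,a)=G(x)a,\qquad \ell(x,a)=\ell_0(x)+\tfrac12|a|^2 .$$
Here $m\ge1$ and $U>0$ are arbitrary, and $\ell_0$ is any continuous nonconstant function. (If $\ell_0$ is constant, $a=0$ is always optimal.)

### 1.2 Results

Throughout, $0\le\beta<\infty$, and $\asymp$ means equality up to constant factors for large $T$.

**Theorem 1 (unknown drift).** *In the quadratic problem, let $G$ be known, continuous and nowhere zero, and let $b\in\mathcal B_\beta$ be unknown. Then*
$$\mathcal R_T\asymp\Phi(T):=\begin{cases}\log T,&d=1,\\ \log^2T,&d=2,\\ T^{(d-2)/(d+2\beta)},&d\ge3.\end{cases}$$

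**Theorem 2 (unknown drift and gain).** *In the quadratic problem, let both $b\in\mathcal B_\beta$ and $G\in\mathcal B_\gamma$ be unknown, where $0<\gamma\le\infty$. Then*
$$\mathcal R_T\asymp T^{\kappa}+\Phi(T),\qquad \kappa=\frac{d+2\gamma}{d+4\gamma}\quad(\kappa=\tfrac12\text{ if }\gamma=\infty).$$

**Theorem 3 (arbitrary costs).** *Let $A,g,\ell$ be arbitrary and known, and let $b\in\mathcal B_\beta$ be unknown. Then $\mathcal R_T$ is at most of order*
$$\sqrt T\quad(d=1),\qquad \sqrt{T\log T}\quad(d=2),\qquad T^{(d+\beta-1)/(d+2\beta)}\quad(d\ge3).$$
*For every $d,\beta,B$, this order is attained by a problem with two actions, smooth $g$ and $\ell$, and $\sigma=\mathrm{Id}$.*

The policies that achieve these rates do not depend on $T$. The lower bounds use only smooth functions of small Hölder norm, so the theorems also hold for Hölder balls centred at zero.

### 1.3 Previous results and what is new

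**Finitely many unknown parameters.** For linear-quadratic control the optimal regret is of order $\sqrt T$ [5]. It becomes logarithmic when the input matrix is known [6, 7]. Logarithmic or polylogarithmic bounds are also known for:

- episodic linear-convex diffusions [8];
- a two-parameter bounded-velocity problem [9];
- episodic discretized diffusions whose drift is linear in the parameters [10];
- episodic parametric nonlinear systems [11].

Wang, Lee, Ziemann and Matni [11] ask whether the single-trajectory logarithmic rates for partially known linear systems extend to nonlinear dynamics.

**Infinite-dimensional classes.** Croissant, Abeille and Bouchard [4] treat average-cost control in near-continuous time. They obtain regret $\tilde O(\sqrt{d_E\log\mathcal N\cdot T})$ plus a discretization term, where $d_E$ and $\mathcal N$ are the eluder dimension and covering number of the drift class. This bound is never below $\sqrt T$, and it is vacuous for $\mathcal B_0$.

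For impulse and singular control of scalar diffusions, [2] and [1] obtain $O(T^{2/3})$ and $O(T^{2/3}\sqrt{\log T})$; see [3] for multivariate reflection. For discrete-time regulation of Lipschitz systems, Li [12] obtains $T^{d/(d+2)}$ up to logarithms, which is the cumulative rate of $L^2$ regression.

**What is new.** To my knowledge, matching upper and lower regret bounds for controlling a diffusion with nonparametric drift were not known in any dimension. Nor was it known that logarithmic regret is possible under finite smoothness. Theorems 1–3 give matching bounds with no logarithmic gap.

Theorem 1 answers the diffusion version of the question in [11]. For nonparametric drift, polylogarithmic regret is possible exactly when $d\le2$. By Theorem 2, with an unknown constant gain the linear-quadratic rate $\sqrt T$ persists exactly when $d\le2\beta+4$.

The cited papers mostly work on $\mathbb R^d$, so our theorems do not formally contain theirs. We assume periodic coefficients and continuous observation, and our policies use $\beta$, $\gamma$ and $B$.

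### 1.4 The idea

Christensen, Strauch and Trottner [1] observed that their control problem depends on the drift only through the invariant density. This density is one derivative smoother than the drift and can be estimated unusually fast [14].

For drift control of a nonreversible diffusion, the invariant density does not determine the optimal feedback, and there is no explicit solution. The gain of one derivative nevertheless survives. The optimal feedback is stable under $H^{-1}$ perturbations of $b$ (Lemma 6). Moreover, $b$ can be estimated in $H^{-1}$ at the fast rate for invariant densities, under any feedback (Proposition 7).

Certainty equivalence over doubling epochs is standard [5, 6, 8]. Mou [13] uses ellipticity and $H^1$ estimates in offline learning. Two of our lower bounds adapt the van Trees inequality [15], used for linear control in [16], to a target that moves with the controlled state.

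## 2. Preliminaries

Constants $c,C>0$ never depend on $T$, $n$, $N$, the policy or the unknown coefficients. All drifts below are bounded by a fixed constant.

Write $e_k(x)=e^{2\pi ik\cdot x}$, and let $f_k$ be the Fourier coefficients of a function or measure $f$. Put
$$\|f\|_{-1}^2=\sum_k\frac{|f_k|^2}{1+|k|^2},\qquad s_N=\sum_{|k|_\infty\le N}\frac1{1+|k|^2}\asymp\begin{cases}1,&d=1,\\ \log 2N,&d=2,\\ N^{d-2},&d\ge3.\end{cases}$$
In every dimension, $N^{d-2}\le Cs_N$ and $s_{2N}\le Cs_N$.

Let $\mathcal L_v=\frac12\operatorname{tr}(\sigma\sigma^\top\nabla^2)+v\cdot\nabla$ and $q=d+2$. The space $W^{2,q}$ embeds compactly in $C^1$, and Itô's formula holds for its elements [20, §2.10]. By the Hölder and Sobolev inequalities, multiplication by $F\in W^{1,q}$ is bounded on $H^1$. By duality,
$$\|Ff\|_{-1}\le C\|F\|_{W^{1,q}}\|f\|_{-1}.\tag{1}$$

We use the following classical fact. Suppose $dX=v_t\,dt+\sigma(X)\,dW$ with $v$ progressive and bounded. Then, for $t\ge s+1$,
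$$\text{the law of }X_t\text{ on }\mathbb T^d\text{ given }\mathcal F_s\text{ has a density with values in }[c,C].\tag{2}$$
Indeed, condition on $\mathcal F_{t-1}$. Gyöngy's theorem [17] replaces $v$ by a bounded Markov drift without changing the one-time marginals. Aronson's two-sided Gaussian bounds [18], summed over $\mathbb Z^d$, then give (2).

**Lemma 4 (Poisson equation).** *Let $v$ be a bounded Borel field. There is a probability density $\rho_v$ with $c\le\rho_v\le C$ and $\|\rho_v\|_{W^{1,q}}\le C$ such that the following holds. For $f\in L^q$, the problem $\mathcal L_vw=f-\lambda$, $\int w=0$, has a unique solution $(w,\lambda)\in W^{2,q}\times\mathbb R$, and*
$$\lambda=\int f\rho_v,\qquad\|w\|_{W^{2,q}}\le C\|f\|_q,\qquad \|w\|_{H^1}\le C\|f\|_{-1}.$$
*The constants depend on $v$ only through a bound on $\sup|v|$.*

*Proof.* We claim that $\|w\|_{W^{2,q}}+|\lambda|\le C\|\mathcal L_vw+\lambda\|_q$ whenever $\int w=0$. If not, there are uniformly bounded $v_n$ and pairs $(w_n,\lambda_n)$ of norm one with $\mathcal L_{v_n}w_n+\lambda_n\to0$ in $L^q$. Along a subsequence, $v_n\to v$ weak-$*$, $\lambda_n\to\lambda$, and $w_n\to w$ in $C^1$ and weakly in $W^{2,q}$.

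Then $\mathcal L_vw=-\lambda$, and the strong maximum principle [19, Thm 9.6] forces $w=0$ and $\lambda=0$. Hence $\mathcal L_0w_n\to0$ in $L^q$. The Calderón–Zygmund estimate gives $w_n\to0$ in $W^{2,q}$, a contradiction. Solvability now follows by the method of continuity from the classical case $v=0$.

For bounded $f$, Itô's formula gives $\lambda=\lim_{t\to\infty}t^{-1}\mathbb E\int_0^tf(X_s)\,ds$, where $X$ has drift $v$. By (2), the functional $f\mapsto\lambda$ is therefore represented by a probability density $\rho_v$ with values in $[c,C]$. It satisfies $\int\rho_v\mathcal L_vw=0$ for all $w\in W^{2,q}$, that is, $\mathcal L_0^*\rho_v=\operatorname{div}(v\rho_v)$. Elliptic regularity bounds $\rho_v$ in $W^{1,q}$.

Finally, $\int\rho_v\mathcal L_v(w^2)=0$ gives
$$\int\rho_v|\sigma^\top\nabla w|^2=-2\int\rho_vw(f-\lambda)\le C\|w\|_{H^1}\|f\|_{-1},$$
where we used $|\lambda|\le C\|f\|_{-1}$. Poincaré's inequality finishes the proof. ∎

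Applying (1) to $\rho_v$ and $1/\rho_v$ gives
$$c\|f\|_{-1}\le\|f\rho_v\|_{-1}\le C\|f\|_{-1}.\tag{3}$$

A *run of length $n\ge1$* is a deterministic interval $[s,s+n+1]$ on which the total drift is $v(X_t)$, for an $\mathcal F_s$-measurable field $v$. For a run, write
$$I=[s+1,s+n+1],\qquad\mu=\frac1n\int_I\delta_{X_t}\,dt,\qquad\rho=\rho_v.$$

**Lemma 5 (estimating the invariant density).** *For a run and a bounded $\mathcal F_s$-measurable function $f$, conditionally on $\mathcal F_s$,*
$$\mathbb E\|P_N(\mu-\rho)\|_2^2\le \frac{Cs_N}n,\qquad \mathbb E\big|(f(\mu-\rho))_k\big|^2\le \frac{C\|f\|_\infty^2}n .$$

*Proof.* With $w$ from Lemma 4,
$$n\int f\,d(\mu-\rho)=w(X_{s+n+1})-w(X_{s+1})-\int_I(\nabla w^\top\sigma)(X_t)\,dW_t .$$
By (2), the right side has second moment at most $Cn\|w\|_{H^1}^2\le Cn\|f\|_{-1}^2$. Apply this to $e_{-k}$ and to $fe_{-k}$. ∎

Define the Hamiltonian and the gap by
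$$H(x,p)=\min_{a\in A}\{g(x,a)\cdot p+\ell(x,a)\},\qquad\Gamma(x,p,a)=g(x,a)\cdot p+\ell(x,a)-H(x,p),$$
and let $\alpha(x,p)$ be a Borel minimizer.

**Lemma 6 (Bellman equation).**

(a) *There are $\lambda\in\mathbb R$ and $V$ with $\|V\|_{W^{2,q}}\le C$ such that $\mathcal L_bV+H(x,\nabla V)=\lambda$.*

(b) *For any policy, put $\Gamma_t=\Gamma(X_t,\nabla V(X_t),a_t)\ge0$. Then $\big|R_T-\int_0^T\mathbb E\Gamma_t\,dt\big|\le C$.*

(c) *Let $H',V'$ belong to a second model $(b',g')$, and put $\mathcal E=(b'-b)\cdot\nabla V+(H'-H)(\cdot,\nabla V)$. Then*
$$\|\nabla V'-\nabla V\|_\infty\le C\|\mathcal E\|_\infty,\qquad\|\nabla V'-\nabla V\|_2\le C\|\mathcal E\|_{-1}.$$
*If $g'=g$, then $\|\mathcal E\|_{-1}\le C\|b'-b\|_{-1}$. In the quadratic problem, $\|\mathcal E\|_{-1}\le C\|b'-b\|_{-1}+C\|G'-G\|_2$.*

*Proof.* (a) For $V\in C^1$, let $\mathcal SV$ be the mean-zero solution of $\mathcal L_bw=-H(x,\nabla V)+\text{const}$. The map $\mathcal S$ is continuous and compact on $C^1$. Suppose $V=\tau\mathcal SV$ with $\tau\in[0,1]$, and put $\alpha=\alpha(x,\nabla V)$. Then
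$$\mathcal L_{b+\tau g(x,\alpha)}V=-\tau\ell(x,\alpha)+\text{const},$$
so $\|V\|_{W^{2,q}}\le C$ by Lemma 4. Schaefer's fixed point theorem applies.

(b) By Itô's formula, the expected cost equals $T\lambda+V(x_0)-\mathbb EV(X_T)+\int_0^T\mathbb E\Gamma_t\,dt$. The last term is nonnegative, and it vanishes for the feedback $\alpha(x,\nabla V(x))$.

(c) Since $H'$ is Lipschitz in $p$, we can write $H'(x,\nabla V')-H'(x,\nabla V)=v\cdot\nabla(V'-V)$ with $v$ bounded and Borel. Then $\mathcal L_{b'+v}(V'-V)=-\mathcal E+\text{const}$, and Lemma 4 applies. The last two claims follow from (1) with $F=\nabla V$ and from $|H'-H|(x,p)\le U|G'-G|\,|p|$. ∎

We record three bounds on the gap. Let $a=\alpha(x,p)$ and $a'=\alpha(x,p')$. Optimality of $a'$ at $p'$ gives
$$\Gamma(x,p,a')\le\big(g(x,a')-g(x,a)\big)\cdot(p-p')\le C|p-p'|.\tag{4}$$
In the quadratic problem $\alpha(x,p)=\Pi(-G^\top p)$, where $\Pi$ is the projection onto $A$. Since $\Pi$ is 1-Lipschitz, the same argument gives
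$$\Gamma(x,p,\Pi(-y))\le|y-G^\top p|^2\qquad(y\in\mathbb R^m).\tag{5}$$
Completing the square gives
$$\Gamma(x,p,a)=\tfrac12|a+G^\top p|^2\qquad\text{if }|G^\top p|\le U.\tag{6}$$

## 3. Upper bounds

Let $\mathcal T_N$ be the set of $\mathbb R^d$-valued trigonometric polynomials with frequencies $|k|_\infty\le N$ and supremum at most $3^dB$.

Let $f^N$ be the de la Vallée Poussin mean of $f$, with Fourier multiplier $\prod_i\min\{1,(2-2|k_i|/N)_+\}$. Its kernel has $L^1$ norm at most $3^d$. The multiplier lies in $[0,1]$ and equals one for $|k|_\infty\le N/2$. So for a vector field $f\in\mathcal B_\beta$,
$$f^N\in\mathcal T_N,\qquad\|f-f^N\|_2\le CN^{-\beta},\qquad\|f-f^N\|_{-1}\le CN^{-\beta-1}.\tag{7}$$
If $D$ has frequencies $|k|_\infty\le N$ and $\nu$ is a finite signed measure, then $P_N(D\nu)=P_N(D\,P_{2N}\nu)$. Hence
$$\|P_N(D\nu)\|_2\le\|D\|_\infty\|P_{2N}\nu\|_2.\tag{8}$$

Both estimators below solve finite-dimensional convex programs. We take the minimizer of least $L^2$ norm, which is measurable.

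### 3.1 Estimating the drift

Put $r(n)=s_N/n$ with $N=\lceil n^{1/(d+2\beta)}\rceil$. Its order is $1/n$ for $d=1$, $\log(2n)/n$ for $d=2$, and $n^{-(2\beta+2)/(d+2\beta)}$ for $d\ge3$.

**Proposition 7.** *Consider a run of length $n$ with drift $v=b+\bar g+h$. Here $b\in\mathcal B_\beta$, the fields $\bar g,h$ are bounded and $\mathcal F_s$-measurable, and only $\bar g$ is known. There is an estimator $\hat b\in\mathcal T_N$ with*
$$\mathbb E\big[\|\hat b-b\|_{-1}^2\mid\mathcal F_s\big]\le C\big(r(n)+\|h\|_2^2\big).$$

*Proof.* All expectations are conditional on $\mathcal F_s$. Define the observable coefficients
$$Z_k=\frac1n\int_Ie_{-k}(X_t)\big(dX_t-\bar g(X_t)\,dt\big).$$
Then $Z=(b+h)\mu+\xi$, where $\mathbb E|\xi_k|^2\le C/n$ by the Itô isometry.

Let $\hat b$ minimize $\|P_N(Z-f\mu)\|_{-1}$ over those $f\in\mathcal T_N$ that satisfy $\|f-P_Kf\|_2\le BK^{-\beta}$ for all $K\ge1$. The function $b^N$ is feasible. With $D=\hat b-b^N$ and $F=b-b^N+h$, minimality gives
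$$\|P_N(D\mu)\|_{-1}\le2\|P_N(Z-b^N\mu)\|_{-1}=2\big\|P_N\big(\xi+F(\mu-\rho)+F\rho\big)\big\|_{-1}.$$
By Lemma 5, the first two terms contribute at most $Cs_N/n$ to the second moment. By (3) and (7), the third contributes at most $C(N^{-2\beta-2}+\|h\|_2^2)$. Note that $N^{-2\beta-2}\le N^{d-2}/n\le Cr(n)$.

Next we replace $\mu$ by $\rho$. Although $D$ depends on the data, (8) and Lemma 5 give
$$\mathbb E\|P_N(D(\mu-\rho))\|_2^2\le C\,\mathbb E\|P_{2N}(\mu-\rho)\|_2^2\le Cr(n).$$
Consequently,
$$\mathbb E\|P_N(D\rho)\|_{-1}^2\le C\big(r(n)+\|h\|_2^2\big).\tag{9}$$

It remains to remove $P_N$. By (3) and the constraints on $\hat b$ and $b^N$, for every $K\ge1$,
$$\|D\|_{-1}\le C\|P_N(D\rho)\|_{-1}+\frac CN\|D\|_2,\qquad\|D\|_2\le CK\|D\|_{-1}+2BK^{-\beta}.$$
Take $K=\lfloor\varepsilon N\rfloor$ with $\varepsilon$ a small constant. Then $\|D\|_{-1}\le C\|P_N(D\rho)\|_{-1}+CN^{-\beta-1}$, and (7) and (9) finish the proof. If $\varepsilon N<1$, then $n$ is bounded and the claim is trivial. ∎

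### 3.2 Estimating the gain

**Proposition 8.** *In the quadratic problem, let $b\in\mathcal B_0$ and $G\in\mathcal B_\gamma$. From $m$ runs of length $n\in\mathbb N$ one can construct a uniformly bounded estimator with*
$$\mathbb E\|\hat G-G\|_2^2\le Cn^{-2\gamma/(d+2\gamma)}.$$
*For $\gamma=\infty$ the bound is $C/n$.*

*Proof.* We use one run for each column $F$ of $G$. Let $N=\lceil n^{1/(d+2\gamma)}\rceil$. If $\gamma=\infty$, take $N=1$; then $F^N=F$, and the terms $N^{-\gamma}$ below are absent.

Since $b$ may be rougher than $G$, we separate the two by modulating at a random frequency. Draw $K$ uniformly from $\{N+1,\dots,N+nN^2\}$ and put $\chi(x)=\cos(2\pi Kx_1)$. Set the action coordinate belonging to $F$ equal to $U\chi(X_t)$, and the other coordinates to zero. The drift is then $b+U\chi F$. Define
$$Z_k=\frac1{nU}\int_I(e_{-k}\chi)(X_t)\,dX_t .$$
Then $Z=(\chi^2F+\chi b/U)\mu+\xi$ with $\mathbb E|\xi_k|^2\le C/n$.

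Let $\hat F$ minimize $\|P_N(Z-\chi^2f\mu)\|_2$ over $f\in\mathcal T_N$. Put $D=\hat F-F^N$ and $h=\chi^2(F-F^N)+\chi b/U$. Minimality and (8) give
$$\|P_N(D\chi^2\rho)\|_2\le2\|P_N(\xi+h(\mu-\rho))\|_2+C\|P_{2N}(\chi^2(\mu-\rho))\|_2+2\|P_N(h\rho)\|_2 .$$
By Lemma 5, the first two terms have second moment at most $CN^d/n$. By (3) and (7), the last is at most $CN^{-\gamma}+CN\|\chi b\|_{-1}$. Averaging over $K$ gives
$$\mathbb E\|\chi b\|_{-1}^2\le\frac1{nN^2}\sum_k|b_k|^2\sum_{j\in\mathbb Z}\frac1{1+(k_1+j)^2}\le\frac C{nN^2}.$$

Since $K>N$, the function $\cos(4\pi Kx_1)$ is orthogonal to $|D|^2$. Therefore
$$\|D\|_2\,\|P_N(D\chi^2\rho)\|_2\ge\int|D|^2\chi^2\rho\ge c\|D\|_2^2 .$$
Altogether $\mathbb E\|\hat F-F\|_2^2\le C(N^d/n+N^{-2\gamma})$, as claimed. ∎

### 3.3 Proof of the upper bounds in Theorems 1–3

The policy works in epochs $i=0,1,\dots$. Put $n=2^i$ and $\hat b_{-1}=0$. Only epochs with $2^i\le T+1$ start before time $T$. By Lemma 6(b), it suffices to sum $\int\mathbb E\Gamma_t\,dt$ over these epochs.

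**Known $g$.** In epoch $i$, solve the Bellman equation for $\hat b_{i-1}$ to obtain $\hat V$. Apply the feedback $\hat\alpha(x)=\alpha(x,\nabla\hat V(x))$ for a run of length $n$. Then compute $\hat b_i$ by Proposition 7, with $\bar g=g(\cdot,\hat\alpha)$ and $h=0$.

Lemma 6(c) gives $\mathbb E\|\nabla\hat V-\nabla V\|_2^2\le Cr(n)$. The first time unit of the run contributes at most $C$, and after it (2) applies. So by (4), the epoch contributes at most $C+Cn\sqrt{r(n)}$. Summing gives $CT\sqrt{r(T)}$, the bound in Theorem 3.

In the quadratic problem, (5) improves the contribution to $C+Cn\,r(n)$. Summing gives $C\Phi(T)$, the bound in Theorem 1.

**Unknown $G$.** Begin epoch $i$ with the $m$ runs of Proposition 8, each of length $\lceil n^\kappa\rceil$. They contribute at most $Cn^\kappa$ and give
$$\mathbb E\|\hat G-G\|_2^2\le Cn^{-2\gamma/(d+4\gamma)}=Cn^{\kappa-1}.$$
Solve the Bellman equation for $(\hat b_{i-1},\hat G)$, and apply $\hat\alpha=\Pi(-\hat G^\top\nabla\hat V)$ for a run of length $n$. Compute $\hat b_i$ by Proposition 7, with $\bar g=\hat G\hat\alpha$ and $h=(G-\hat G)\hat\alpha$.

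Then $\mathbb E\|\hat b_i-b\|_{-1}^2\le C(r(n)+n^{\kappa-1})$ for every $i$. By Lemma 6(c), the same bound holds for $\mathbb E\|\hat G^\top\nabla\hat V-G^\top\nabla V\|_2^2$. By (2) and (5), the epoch contributes at most $C(n^\kappa+n\,r(n))$. Summing gives the bound in Theorem 2. ∎

## 4. Lower bounds

Fix a policy. We put a prior on the model, and $\mathbb E$ now includes the average over this prior. By Lemma 6(b), it suffices to bound $\int_0^T\mathbb E\Gamma_t\,dt$ from below.

### 4.1 Perturbations and two lemmas

Fix a small ball $O\subset\mathbb T^d$ and a smooth $\psi\ge0$ supported in $\{|x|\le1/3\}$ with $\int\psi^2=1$. Let $x_1,\dots,x_J$ be the points of $N^{-1}\mathbb Z^d$ in the concentric ball of half the radius. For large $N$ we have $J\asymp N^d$. Put
$$\psi_j=N^{d/2}\psi(N(\cdot-x_j)),\qquad f_\theta=\sum_j\theta_j\psi_j\quad(\theta\in[-\delta,\delta]^J),\qquad\eta=\delta N^{d/2}.$$
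We always choose $\delta$ so that $\eta\le1$. The $\psi_j$ have disjoint supports. If the $\theta_j$ are independent and symmetric, then
$$\|f_\theta\|_\infty\le C\eta,\quad\|f_\theta\|_{C^\beta}\le C\eta N^\beta,\quad\|\psi_j\|_{-1}^2\le\frac{Cs_N}{N^{d}},\quad\mathbb E\|f_\theta\|_{-1}^2\le C\delta^2s_N.\tag{10}$$
For the third bound, use $|(\psi_j)_k|\le CN^{-d/2}$ when $|k|_\infty\le N$. The remaining frequencies contribute at most $N^{-2}$.

A controller can steer toward regions it already knows well. The next lemma shows that this gains at most a constant factor.

**Lemma 9 (van Trees inequality with a moving target).** *Let the drift under $\mathbb P_\theta$ be $v_t+f_\theta(X_t)z_t$, where $v,z$ are bounded progressive functionals that do not depend on $\theta$. Let the $\theta_j$ be independent with density $\delta^{-1}\cos^2(\pi\theta_j/2\delta)$ on $[-\delta,\delta]$. Put*
$$Q_j(t)=\int_0^t\psi_j(X_s)^2\,|\sigma(X_s)^{-1}z_s|^2\,ds .$$
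*For $t\ge1$, bounded Borel functions $S_j:\mathbb T^d\to\mathbb R^m$ and any $\mathcal F_t$-measurable $Y$,*
$$\mathbb E\Big|Y+\sum_j\theta_jS_j(X_t)\Big|^2\ge c\sum_j\frac{\|S_j\|_2^2}{\delta^{-2}+N^d+\mathbb EQ_j(t)} .$$

*Proof.* Because the supports are disjoint, Girsanov's density on $\mathcal F_t$ has the form $\prod_j\exp(\theta_jZ_j-\frac12\theta_j^2Q_j(t))$, with $Z_j$ measurable for $\mathcal F_t$. So the $\theta_j$ are independent given $\mathcal F_t$. The left side is therefore at least
$$\sum_j\mathbb E\big[\Xi_j\operatorname{Var}(\theta_j\mid\mathcal F_t)\big],\qquad\Xi_j=|S_j(X_t)|^2 .$$

The posterior density $p$ of $\theta_j$ and its derivative vanish at $\pm\delta$. Integration by parts and Cauchy–Schwarz give $\operatorname{Var}(\theta_j\mid\mathcal F_t)\ge1/\mathcal I_j$, where
$$\mathcal I_j=\int\frac{p'^2}p=-\int p\,(\log p)''=Q_j(t)+\mathbb E[\iota(\theta_j)\mid\mathcal F_t],\qquad\iota(y)=\frac{\pi^2}{2\delta^2\cos^2(\pi y/2\delta)} .$$
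Note that $\mathbb E\iota(\theta_j)=\pi^2/\delta^2$ and $Q_j(t)\le Q_j(t-1)+CN^d$. Condition on $\theta$ and $\mathcal F_{t-1}$ and apply (2). This gives
$$\mathbb E\Xi_j\ge c\|S_j\|_2^2,\qquad\mathbb E[\Xi_j\mathcal I_j]\le C\|S_j\|_2^2\big(\mathbb EQ_j(t)+N^d+\delta^{-2}\big).$$
Conclude with $\mathbb E[\Xi_j/\mathcal I_j]\ge(\mathbb E\Xi_j)^2/\mathbb E[\Xi_j\mathcal I_j]$. ∎

The second lemma shows that the $H^{-1}$ estimate of Lemma 4 is sharp for each bump, in every direction.

**Lemma 10.** *Let $v$ be a bounded Borel field, and let $F\in W^{1,q}$ satisfy $F\ge c$ on $O$. Let $w_j$ solve $\mathcal L_vw_j=-F\psi_j+\mathrm{const}$. For large $N$ there are balls $O_j\subset O$, centred at $x_j$, such that for every unit vector $\nu$,*
$$c\,s_NN^{-d}\le\int_{O_j}|\partial_\nu w_j|^2\le\|\nabla w_j\|_2^2\le Cs_NN^{-d}.$$
*If $d\ge2$, their common radius $R$ tends to zero as $N\to\infty$.*

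*Proof.* The upper bound follows from Lemma 4, (1) and (10).

For the lower bound, let $\varphi$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Choose a radius $R$ and a cutoff $\omega$ as follows:

- if $d=1$, let $R$ be a small constant and $\omega(r)=\varphi(2r/R)$;
- if $d=2$, let $R=N^{-1/2}$ and $\omega(r)=\varphi(3+2\log r/\log N)$;
- if $d\ge3$, let $R=2/N$ and $\omega(r)=\varphi(2r/R)$.

Put $\zeta(x)=\nu\cdot(x-x_j)\,\omega(|x-x_j|)$. This function vanishes outside the ball $O_j$ of radius $R$, and $\partial_\nu\zeta=1$ on the support of $\psi_j$. Also $|\nabla\zeta|\le C$ and $|\nabla^2\zeta|\le C(|\omega'|+r|\omega''|)$.

For $d\ne2$ this gives $\|\nabla^2\zeta\|_2^2\le CR^{d-2}$. For $d=2$ it gives $\|\nabla^2\zeta\|_2^2\le C\int_{1/N}^R(r\log N)^{-2}r\,dr$. In all cases,
$$\|\nabla\zeta\|_2^2\le CR^d,\qquad\|\nabla^2\zeta\|_2^2\le C/s_N,$$
where the first constant does not depend on $R$.

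Test the equation against $\partial_\nu\zeta$, which has mean zero. Three integrations by parts in the second-order term give
$$\int F\psi_j=\int\partial_\nu w_j\,\mathcal L_0\zeta+O\big(\|\nabla w_j\|_2\|\nabla\zeta\|_2\big).$$
The left side is at least $cN^{-d/2}$, and the error is at most $CN^{-d/2}(s_NR^d)^{1/2}$. The quantity $s_NR^d$ tends to zero if $d\ge2$, and it is small by the choice of $R$ if $d=1$. Hence $\int\partial_\nu w_j\,\mathcal L_0\zeta\ge cN^{-d/2}$. Cauchy–Schwarz finishes the proof. ∎

### 4.2 Lower bound in Theorem 1

Let $V_0$ solve the Bellman equation for $b=0$. It is nonconstant, because $H(x,0)=\ell_0(x)$ is nonconstant. The continuous function $|\nabla V_0|$ vanishes at a minimum of $V_0$, so it takes arbitrarily small positive values. We can therefore choose $O$ and a unit vector $u$ such that
$$\partial_uV_0\ge c\quad\text{and}\quad|G^\top\nabla V_0|\le U/2\qquad\text{on }O.$$

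Take $b_\theta=f_\theta u$, with the prior of Lemma 9. By (10), $b_\theta\in\mathcal B_\beta$ when $\eta N^\beta$ is small. Let $V_\theta$ solve the corresponding Bellman equation, and put $w=V_\theta-V_0$. Lemma 6(c) gives
$$\|\nabla w\|_\infty\le C\eta,\qquad\|\nabla w\|_2\le C\|f_\theta\|_{-1}.$$

**Linearization.** The derivative $\nabla_pH=G\,\Pi(-G^\top p)$ is Lipschitz in $p$. Put $v=\nabla_pH(\cdot,\nabla V_0)$. Subtracting the two Bellman equations gives
$$\mathcal L_vw=-f_\theta\,\partial_uV_0-f_\theta\,\partial_uw+O(|\nabla w|^2)+\text{const}.$$
Let $w_j$ be as in Lemma 10 with $F=\partial_uV_0$, and put $\tilde w=w-\sum_j\theta_jw_j$. Lemma 4 gives $\|\nabla\tilde w\|_2\le C\eta\|f_\theta\|_{-1}$. By (2) and (10), for $t\ge1$,
$$\mathbb E|\nabla\tilde w(X_t)|^2\le C\eta^2\delta^2s_N .$$

**The linear part.** Put $S_j=\mathbf 1_O\,G^\top\nabla w_j$. For large $N$ we have $\|S_j\|_2^2\ge cs_NN^{-d}$. If $d=1$, this follows from Lemma 10 and $|G|\ge c$. If $d\ge2$, apply Lemma 10 with $\nu$ parallel to the longest column of $G(x_j)$, and use that $G-G(x_j)\to0$ uniformly on $O_j$.

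For small $\eta$, (6) applies on $O$. With $Y=\mathbf 1_O(X_t)\big(a_t+(G^\top\nabla V_0)(X_t)\big)$, it gives
$$\mathbb E\Gamma_t\ge\tfrac14\mathbb E\Big|Y+\sum_j\theta_jS_j(X_t)\Big|^2-C\,\mathbb E|\nabla\tilde w(X_t)|^2 .$$
Apply Lemma 9 with $v_t=G(X_t)a_t$ and $z_t=u$. By (2), $\mathbb EQ_j(t)\le C(N^d+t)$. Hence, for $t\ge1$,
$$\mathbb E\Gamma_t\ge s_N\Big(\frac c{t+\delta^{-2}+N^d}-C\delta^4N^d\Big).\tag{11}$$

**The case $d\ge3$.** Take $\delta=T^{-1/2}$ and $N=\lfloor\varepsilon T^{1/(d+2\beta)}\rfloor$, with $\varepsilon$ a small constant. Then $\eta N^\beta\le\varepsilon^{d/2}$ and $N^d\le\varepsilon^dT$. So (11) is at least $cs_N/T$ on $[1,T]$. The integral is at least $cs_N\asymp\Phi(T)$.

**The case $d\le2$.** Take $\delta=T^{-1/3}$ and $N=\lfloor T^{1/(4d+8\beta)}\rfloor$. Then $\eta N^\beta\to0$, $N^d\le T^{1/4}$ and $\delta^4N^d\le T^{-13/12}$. So for large $T$, (11) is at least $cs_N/t$ on $[T^{2/3},T]$. The integral is at least $cs_N\log T\asymp\Phi(T)$. ∎

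### 4.3 Lower bound in Theorem 2

Theorem 1, applied to a fixed nonzero constant $G$, gives the term $\Phi(T)$. For the term $T^\kappa$ we take $b=0$ and perturb the gain around zero, as [6] does in the linear case.

Let $V_0$ solve the Bellman equation for $b=0$ and $G=0$. It is nonconstant, so we can choose $O$ and a unit vector $u$ with $\partial_uV_0\ge c$ on $O$. Let $F$ be the $d\times m$ matrix with first column $u$ and all other columns zero. Put
$$G_\theta=f_\theta F,\qquad y=F^\top\nabla V_0,$$
with the prior of Lemma 9. Choose
$$N=\lceil T^{1/(d+4\gamma)}\rceil,\qquad\Lambda=\sqrt{TN^d}\asymp T^\kappa,\qquad\delta^2=\varepsilon/\Lambda .$$
If $\gamma=\infty$, take instead $N=J=1$ and $\psi_1\equiv1$. The proof of Lemma 9 is unchanged in that case.

For finite $\gamma$ we have $\eta^2N^{2\gamma}\le C\varepsilon$. So in both cases $G_\theta\in\mathcal B_\gamma$ for a small constant $\varepsilon$. Also $\Lambda=o(T)$, which gives, for large $T$,
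$$N^d\le\Lambda,\qquad T\eta^2=\varepsilon\Lambda,\qquad\eta\to0,\qquad T\eta^4=o(\Lambda).$$

In Lemma 6(c) we now have $\mathcal E=-\frac12f_\theta^2|y|^2$, so $\|\nabla V_\theta-\nabla V_0\|_\infty\le C\eta^2$. By (6),
$$\int_0^T\mathbb E\Gamma_t\,dt\ge\tfrac14\mathcal D-CT\eta^4,\qquad\mathcal D:=\mathbb E\int_0^T\big|a_t+(f_\theta y)(X_t)\big|^2dt .$$

Apply Lemma 9 with $v_t=0$, $z_t=Fa_t$ and $S_j=\psi_jy$. Here $\|S_j\|_2^2\ge c$, and
$$\sum_j\mathbb EQ_j(T)\le CN^d\,\mathbb E\int_0^T|a_t|^2dt\le CN^d(\mathcal D+T\eta^2).$$
Integrate the conclusion of the lemma over $t\in[1,T]$ and use convexity of $x\mapsto1/x$. This gives
$$\mathcal D\ge\frac{cTN^d}{\delta^{-2}+N^d+T\eta^2+\mathcal D}\ge\frac{c\Lambda^2}{3\Lambda/\varepsilon+\mathcal D}.$$
Therefore $\mathcal D\ge c'\Lambda$ for a constant $c'>0$. Since $T\eta^4=o(\Lambda)$, the claim follows. ∎

### 4.4 Lower bound in Theorem 3

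Let $\sigma=\mathrm{Id}$, and let $u$ be the first coordinate vector. Fix a smooth periodic $V_0$ with $\partial_1V_0=1$ on $O$. For a small constant $\varepsilon$, consider the problem
$$A=\{-1,1\},\qquad g(x,a)=\varepsilon au,\qquad\ell(x,a)=-\varepsilon a\,\partial_1V_0(x)-\tfrac12\Delta V_0(x).$$
Its Hamiltonian is $-\varepsilon|p_1-\partial_1V_0|-\frac12\Delta V_0$, so $V_0$ solves the Bellman equation for $b=0$. The constants $c,C$ below do not depend on $\varepsilon$.

Take $N=\lfloor T^{1/(d+2\beta)}\rfloor$, $\delta=\varepsilon T^{-1/2}$ and $b_\theta=f_\theta u$. Now let the $\theta_j$ be independent and uniform on $[-\delta,\delta]$. Since $\eta N^\beta\le\varepsilon$, we have $b_\theta\in\mathcal B_\beta$. With $w=V_\theta-V_0$,
$$\tfrac12\Delta w=-f_\theta-f_\theta\,\partial_1w+\varepsilon|\partial_1w|+\text{const},\qquad\Gamma_t=\varepsilon\big(|\partial_1w|+a_t\partial_1w\big)(X_t).$$

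Let $\frac12\Delta w_j=-\psi_j+\text{const}$, and put $S_j=\partial_1w_j$ and $\Psi=\sum_j\theta_jS_j$. Lemmas 4 and 6(c) give $\|\partial_1w-\Psi\|_2\le C\varepsilon\|f_\theta\|_{-1}$. By (2) and (10), for $1\le t\le T$,
$$\varepsilon^{-1}\mathbb E\Gamma_t\ge\mathbb E|\Psi(X_t)|-\big|\mathbb E[a_t\Psi(X_t)]\big|-C\varepsilon\delta\sqrt{s_N}.\tag{12}$$

**The first term.** The Green function of the Laplacian on the torus has gradient $O(|x|^{1-d})$, with distances measured on the torus. Hence
$$|S_j(x)|\le CN^{-d/2}\big(|x-x_j|+1/N\big)^{1-d}.$$
Summing over the grid gives $\sup_x\sum_jS_j(x)^2\le Cs_N$. Lemma 10 gives $\int\sum_jS_j^2\ge cs_N$. By (2) and Khintchine's inequality,
$$\mathbb E|\Psi(X_t)|\ge c\delta\int\Big(\sum_jS_j^2\Big)^{1/2}\ge c\delta\sqrt{s_N}.$$

**The second term.** The derivative of the log-likelihood in $\theta_j$ is $M_j(t)=\int_0^t\psi_j(X_s)\,dW^1_s$. Integration by parts in $\theta_j$ gives
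$$\mathbb E[a_t\Psi(X_t)]=\mathbb E\Big[a_t\sum_j\tau_jS_j(X_t)M_j(t)\Big],\qquad\tau_j=\tfrac12(\delta^2-\theta_j^2).$$
Given $\theta$, the $M_j$ are orthogonal martingales with $\mathbb E_\theta M_j(t)^2\le C(N^d+t)\le CT$. Split them at time $t-1$. By (2) and orthogonality,
$$\mathbb E\Big|\sum_j\tau_jS_j(X_t)M_j(t-1)\Big|^2\le C\delta^4T\sum_j\|S_j\|_2^2\le C\delta^4s_NT .$$
By Cauchy–Schwarz in $j$ and the bound $\sum_j\psi_j^2\le CN^d$,
$$\mathbb E\Big|\sum_j\tau_jS_j(X_t)\big(M_j(t)-M_j(t-1)\big)\Big|^2\le C\delta^4s_NN^d\le C\delta^4s_NT .$$
Thus $|\mathbb E[a_t\Psi(X_t)]|\le C\delta^2\sqrt{s_NT}=C\varepsilon\delta\sqrt{s_N}$.

**Conclusion.** Fix $\varepsilon$ small, independently of $T$. Then (12) gives $\mathbb E\Gamma_t\ge c\varepsilon^2\sqrt{s_N/T}$ on $[1,T]$. The regret is therefore at least of order $\sqrt{Ts_N}\asymp T\sqrt{r(T)}$, which matches the upper bound. ∎
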